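\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{thm}

\begin{document}

\title[Bounded Cohen--Macaulay Type in Dimension One]{Bounded Cohen--Macaulay Type in Dimension One: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leuschke and Wiegand showed that an equicharacteristic one-dimensional Cohen--Macaulay local ring with infinite residue field has bounded but infinite Cohen--Macaulay type exactly when its completion is one of three rings. We give a short proof, which needs no hypothesis on the characteristic or the residue field. The first section treats complete rings, using one extension of modules and the Smith normal form. The second removes completeness by means of Dickson's lemma.
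\end{abstract}

\maketitle

Throughout, $(R,\m,k)$ is a one-dimensional Cohen--Macaulay (CM) local ring. It has \emph{finite CM type} if its indecomposable maximal Cohen--Macaulay (MCM) modules fall into finitely many isomorphism classes, and \emph{bounded CM type} if their multiplicities are bounded. Call a ring \emph{exceptional} if it is isomorphic to one of
\[
P/(y^2),\qquad P/(xy^2),\qquad P/(xy,yz,z^2),
\]
where $P$ is a complete regular local ring with regular system of parameters $x,y$ in the first two cases and $x,y,z$ in the third. We prove that $R$ has bounded but infinite CM type if and only if $\hat R$ is exceptional, and that a ring of unbounded CM type has indecomposable MCM modules of every constant rank (Theorem~\ref{summary}).

For equicharacteristic rings with $k$ infinite, this is the main theorem of Leuschke and Wiegand \cite[Theorem 2.4]{LW}; see also \cite[Chapter 17]{book}. The problem of allowing finite residue fields is raised in \cite[\S2]{survey}, and Baeth \cite{Baeth} announced a classification for hypersurfaces of arbitrary characteristic.

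The proof in \cite{LW} obtains large modules from the theory of Artinian pairs \cite{W89}. It then analyzes multiplicity three by computing birational extensions, separately for hypersurfaces \cite{hyper} and for other rings. Boundedness comes from an extension of Bass's theorem on multiplicity two and from the list of matrix factorizations of $xy^2$ in \cite{BGS}, and descent is checked against that list.

We use none of these results. In \S1 we factor out a minimal nilpotent ideal of the total quotient ring. If the image of $R$ has even one indecomposable non-principal fractional ideal, then $R$ has indecomposable modules of all ranks. If it has none, it is a discrete valuation ring or a node, and the three exceptional rings can be read off. A single diagonalization then bounds the modules over all three. In \S2 we prove descent without listing any modules. Apart from textbook commutative algebra, we quote only the classical theorem on rings with reduced completion, which \cite{LW} also quotes.

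\section{Complete rings with nilpotents}

Let $K$ be the total quotient ring of $R$; it is Artinian. A module $M$ has \emph{constant rank} $r$ if $K\otimes_RM\cong K^r$. We write $\nu(M)$ for the minimal number of generators of $M$ and $\e(M)$ for its multiplicity. The latter is computed in dimension one, so it is additive on short exact sequences and vanishes precisely on modules of finite length.

Here is the classical result, due to Drozd--Ro\u\i ter, Green--Reiner, Wiegand and \c Cimen. See \cite{CWW} for an account, and \cite[Theorem 2.3]{survey} for this formulation. It says nothing about rings whose completion has nilpotents, and we use it only in the proof of Theorem~\ref{summary}.

\begin{thm}\label{reduced}
If $\hat R$ is reduced and $R$ does not have finite CM type, then $R$ has an indecomposable MCM module of constant rank $r$ for every $r\ge1$.
\end{thm}

By a \emph{fractional ideal} we mean a finitely generated submodule $J\subseteq K$ with $KJ=K$. Its endomorphism ring is $\{s\in K\mid sJ\subseteq J\}$. Thus $J$ decomposes if and only if it is stable under an idempotent $\epsilon\neq0,1$ of $K$.

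\begin{lemma}\label{node}
Suppose every indecomposable fractional ideal of $R$ is principal. Then either
\begin{enumerate}
\item $R$ is a discrete valuation ring (DVR), or
\item $\m=Rx\oplus Ry$, where $R/Rx$ and $R/Ry$ are DVRs, and $\e(R)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\m$ is principal we have (1). Otherwise $\m$ decomposes, so $K=K_1\times\dots\times K_s$ with each $K_i$ local and $s\ge2$. Let $\m_i\ne0$ be the projection of $\m$ to $K_i$, and put $U=\bigoplus\m_i$. Choose a homomorphism $\lambda\colon U\to k$ that is non-zero on every $\m_i$, and let $J=\Ker\lambda$.

Given an idempotent $\epsilon\ne0,1$ of $K$, choose $u\in\epsilon U$ and $v\in(1-\epsilon)U$ with $\lambda(u)=\lambda(v)=1$. Then $u-v\in J$, but $\epsilon(u-v)=u\notin J$. Hence the fractional ideal $J$ is indecomposable, so it is principal, and $\nu(U)\le2$. Therefore $s=2$, $\m_1=Rx$ and $\m_2=Ry$. Since $\m$ decomposes, $\m=Rx\oplus Ry$.

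The ring $R/Ry$ embeds in $K_1$ and has principal maximal ideal, so it is a DVR, and $Rx\cong R/Ry$. The same holds with $x$ and $y$ interchanged. Thus $\e(R)=\e(\m)=2$.
\end{proof}

The next proposition is our only construction of large modules. The use of a Jordan block for this purpose is classical (see \cite{DR}, \cite{W89}). Proving indecomposability through the action of endomorphisms on $\Ext^1$ is also a known device; see \cite{HKKW} and \cite{CS}, where the modules constructed are not MCM. The point here is that a square-zero ideal of $K$ provides a submodule that every endomorphism preserves.

\begin{prop}\label{big}
Assume $R$ is complete. Let $I$ be a minimal non-zero ideal of $K$ with $I^2=0$, and put $R'=R/(R\cap I)$. If $R'$ has an indecomposable non-principal fractional ideal $J$, then $R$ has an indecomposable MCM module of constant rank $r$ for every $r\ge1$.
\end{prop}

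\begin{proof}
The ring $R'$ is one-dimensional and CM, with total quotient ring $K'=K/I$. Since $R$ is complete and $J$ is indecomposable, $S:=\End_R(J)\subseteq K'$ is local. The ideal $I$ is a one-dimensional vector space over a residue field $F$ of $K'$. Let $V$ be the integral closure in $F$ of the image of $R$. By completeness $V$ is a DVR and is module-finite over $R$. It contains the image of $S$.

Lift module generators of $S$ to $K$. As $I^2=0$, the lifts are integral over $R$, so they generate a module-finite $R$-algebra $\tilde S$ mapping onto $S$. Choose a finitely generated $\tilde S$-submodule $J_0\subseteq K$ mapping onto $J$, and a non-zero cyclic $V$-submodule $X\subseteq I$ containing $J_0\cap I$. We obtain an exact sequence of $\tilde S$-modules
\begin{equation}\label{xi}
0\longrightarrow X\longrightarrow J_0+X\longrightarrow J\longrightarrow0.
\end{equation}
Let $\xi$ be its class in $\Ext^1_R(J,X)$. This group is an $S$-bimodule, with $S$ acting on the left through $X$ and on the right through $J$. Every $s\in S$ lifts to an endomorphism of \eqref{xi}, so $s\xi=\xi s$.

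Next let $\pi$ be a uniformizer of $V$, and consider the exact sequence of $V$-modules
\[
\Hom_R(J,X)\longrightarrow\Hom_R(J,X/\pi X)\longrightarrow\Ext^1_R(J,X).
\]
The first term is a finitely generated submodule of $\Hom_K(K',I)\cong F$, so it is cyclic. The second is a vector space of dimension $\nu(J)\ge2$ over $V/\pi V$. The first map is therefore not surjective, and we get an element $\zeta\in\Ext^1_R(J,X)$ with $\zeta\ne0$ and $\m\zeta=0$. For $a,b\in S$,
\begin{equation}\label{units}
\text{if $a\zeta=\zeta b$, then $a$ is a unit if and only if $b$ is.}
\end{equation}
Indeed, $a^n\zeta=\zeta b^n$ for all $n$, and every non-unit of $S$ has a power in $\m S$.

Let $H$ be the $r\times r$ matrix with ones on the superdiagonal and zeros elsewhere, and let
\[
0\longrightarrow X^r\longrightarrow M\longrightarrow J^r\longrightarrow0
\]
be the extension whose class is the matrix $\xi1_r+\zeta H$. Then $M$ is MCM. Tensoring with $K$ kills $\zeta$, and so turns this sequence into $0\to I^r\to K^r\to (K')^r\to0$. In particular $M$ has constant rank $r$, and we may regard $M$ as a submodule of $K^r$ that meets $I^r$ in $X^r$ and has image $J^r$ in $(K')^r$.

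An idempotent endomorphism $\phi$ of $M$ is now a matrix over $K$. Its reduction $\psi$ modulo $I$ preserves $J^r$, so has entries in $S$. Also $\phi$ preserves $X^r$ and, since $I^2=0$, acts there through $\psi$. Thus $\psi(\xi1_r+\zeta H)=(\xi1_r+\zeta H)\psi$. The terms involving $\xi$ cancel, leaving
\[
\psi_{i,j-1}\,\zeta=\zeta\,\psi_{i+1,j}\qquad(1\le i,j\le r),
\]
where $\psi_{i,0}=\psi_{r+1,j}=0$. By \eqref{units}, along each diagonal of $\psi$ the entries are all units or all non-units. The case $j=1$ shows that those below the main diagonal are non-units. So over the residue field of $S$ the idempotent $\psi$ is invertible or nilpotent, hence equal to $1$ or $0$. By Nakayama's lemma $\psi$ itself is $1$ or $0$, and so is $\phi$, because $I$ is nilpotent.
\end{proof}

For boundedness we need a lemma on pairs of modules. Its proof uses the familiar trick of encoding a periodic chain of lattices as one graded module. (For a related link between graded modules over the singularities $y^2$ and $xy^2$, see \cite{six}.)

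\begin{lemma}\label{pairs}
Let $A$ be a one-dimensional local ring with maximal ideal $(x,w)$, where $w^2=0$. Let $L$ be a finitely generated $A$-module on which $x$ is a nonzerodivisor, and let $N$ be a submodule containing $xL$. Then $L=\bigoplus L_i$ and $N=\bigoplus N_i$, where $N_i\subseteq L_i$, $\e(L_i)\le2$ and $\nu(L_i)\le2$.
\end{lemma}

\begin{proof}
Grade $B=A[t]/(t^2-x)$ by $\mathbb Z/2\mathbb Z$, with $A$ even and $t$ odd. Both $V=A/(w)$ and $W=B/(w)=V\oplus Vt$ are DVRs. The non-zero homogeneous elements of $W$ are the products $ut^n$ with $u$ a unit of $V$. Make $G=L\oplus N$ a graded $B$-module with even part $L$, letting $t$ act by $x\colon L\to N$ and by the inclusion $N\to L$. Then $t$ is a nonzerodivisor on $G$, so $Z=(0:_Gw)$ and its submodule $wG$ are graded free $W$-modules.

Write the inclusion $wG\subseteq Z$ as a matrix in homogeneous bases, and reduce it to Smith normal form by repeatedly pivoting on an entry of least valuation. These row and column operations keep the bases homogeneous. We get a homogeneous basis $h_1,\dots,h_b$ of $Z$ such that $t^{n_1}h_1,\dots,t^{n_a}h_a$ is a basis of $wG$.

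For $i\le a$ choose a homogeneous $g_i\in G$ with $wg_i=t^{n_i}h_i$, and for $i>a$ put $g_i=0$. Let $G_i=Bg_i+Bh_i$. Then $G_i\cap Z=Wh_i$, and $g_1,\dots,g_a$ give a basis of $G/Z\cong wG$. Hence $G=\bigoplus G_i$. Take $L_i$ and $N_i$ to be the even and odd parts of $G_i$; stability under $t$ gives $N_i\subseteq L_i$. Each $G_i$ is filtered by at most two graded free $W$-modules of rank one, so $L_i$ is filtered by at most two copies of $V$.
\end{proof}

Note that $(xy,yz,z^2)=(y,z^2)\cap(x,z)$. Thus the three exceptional rings are one-dimensional, CM and non-reduced, of multiplicities $2$, $3$ and $3$. Their localizations at minimal primes have length at most two.

\begin{thm}\label{complete}
Assume $R$ is complete and not reduced. The following are equivalent:
\begin{enumerate}
\item $R$ is exceptional.
\item Every indecomposable MCM $R$-module has multiplicity at most $4$.
\item For some $r\ge1$, no indecomposable MCM $R$-module has constant rank $r$.
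\end{enumerate}
If these hold and $R$ contains a field, then $P$ can be taken to be a power series ring over any given coefficient field of $R$.
\end{thm}

\begin{proof}
(1)$\implies$(2). The first exceptional ring is a quotient of the second, so it suffices to treat the last two. Define ideals of $R$ by $\fa=(y^2)$, $\q=(x)$ for the second ring, and by $\fa=(y)$, $\q=(x,z)$ for the third. In both cases $\fa\q=0$, the ideal $\fa+\q$ is $\m$-primary, $A=R/\fa$ is as in Lemma~\ref{pairs}, and $D=R/\q$ is a DVR.

Let $M$ be MCM, and put $M'=(0:_M\fa)$ and $M''=(0:_M\q)$. Their intersection has finite length and so is zero. Therefore $M$ is the pullback $L\times_CF$, where
\[
L=M/M'',\qquad F=M/M',\qquad C=M/(M'+M'').
\]
Here $\fa L=0$ and $\q F=0$. Multiplication by generators of $\q$, respectively $\fa$, embeds $L$, respectively $F$, in a direct sum of copies of $M$. Hence $x$ is a nonzerodivisor on the $A$-module $L$, and $F$ is a free $D$-module.

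As $x\in\q$ kills $C$, Lemma~\ref{pairs} applies to $N=\Ker(L\to C)$. It splits $L\to C$ into a direct sum of surjections $L_i\to C_i$, with $\e(L_i)\le2$ and $\nu(C_i)\le2$. Let $F_i\to C_i$ be a minimal free cover over $D$. Like any surjection from a free $D$-module of finite rank, $F\to C$ is the direct sum of the minimal cover $\bigoplus F_i\to\bigoplus C_i$ and a map $D^n\to0$. Consequently
\[
M\cong D^n\oplus\bigoplus_i\,(L_i\times_{C_i}F_i),
\]
where $\e(D)=1$ and $\e(L_i\times_{C_i}F_i)=\e(L_i)+\e(F_i)\le4$.

(2)$\implies$(3). Take $r=5$.

(3)$\implies$(1). Choose a minimal non-zero ideal $I$ of $K$ inside the nilradical. Then $I^2=0$. Put $N=R\cap I$ and $R'=R/N$. By Proposition~\ref{big}, Lemma~\ref{node} applies to $R'$. The annihilator $\p$ of $I$ in $R$ is a minimal prime containing $N$, so in either case of that lemma $R/\p$ is a DVR. Since $N$ is torsion-free of rank one over $R/\p$, we have $N=Rz\cong R/\p$. In particular $z^2=0$ and $\e(R)=\e(R')+1$.

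If $R'$ is a DVR, then $\m=(x,z)$ with $z^2=0$, and $\e(R)=2$. Otherwise $\e(R)=3$. Lift the elements $x,y$ of Lemma~\ref{node} to $R$, and name them so that $\p=(y,z)$. Then
\[
\m=(x,y,z),\qquad yz=z^2=0,\qquad xy=cz\quad\text{for some }c\in R.
\]
If $c$ is a unit, then $\m=(x,y)$ and $xy^2=0$. If not, then $c\in Rx+\p$, so $cz=bxz$ for some $b\in R$. Replacing $y$ by $y-bz$ gives $xy=yz=z^2=0$.

In each case Cohen's structure theorem gives a surjection $P\to R$ from a complete regular local ring, taking a regular system of parameters to our two or three generators of $\m$. If $R$ has a coefficient field, we take for $P$ a power series ring over that field. The relations above yield a surjection onto $R$ from an exceptional ring of the same multiplicity. Its kernel has finite length, and is zero because exceptional rings are CM.
\end{proof}

In \cite{LW} the third ring is described as an endomorphism ring. We check that the two descriptions agree.

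\begin{lemma}\label{endo}
Let $T=k[[X,Y]]/(XY^2)$, with maximal ideal $\m_T$. Then $\End_T(\m_T)\cong E:=k[[x,y,z]]/(xy,yz,z^2)$.
\end{lemma}

\begin{proof}
The substitution $X\mapsto x$, $Y\mapsto y+z$ kills $XY^2$. It sends $X^iY$ to $x^iz$ for $i\ge1$, and $Y^j$ to $y^j$ for $j\ge2$. Comparing monomials, we see that it embeds $T$ in $E$, with $E=T\oplus kz$ and $z\m_T\subseteq\m_T$. As $E$ is CM, it lies in the total quotient ring of $T$, where
$T\subsetneq E\subseteq\End_T(\m_T)\subseteq(T:\m_T)$.
Since $T$ is Gorenstein, $(T:\m_T)/T$ has length one, and the last two inclusions are equalities.
\end{proof}

\section{Descent from the completion}

Let $Q$ denote the total quotient ring of $\hat R$. Both parts of the following lemma are well known (compare \cite[Proposition 2.1]{LW} and \cite[(1.2)]{W01}), and both have short proofs.

\begin{lemma}\label{extended}
Let $M$ be an MCM $R$-module.
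\begin{enumerate}
\item If $X$ is an MCM $\hat R$-module with $Q\otimes_{\hat R}X\cong Q\otimes_{\hat R}\hat M$, then $X\cong\hat N$ for a submodule $N\subseteq M$ of finite colength.
\item If $N$ is a finitely generated $R$-module and $\hat N$ is isomorphic to a direct summand of $\hat M$, then $N$ is isomorphic to a direct summand of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearing denominators, we may assume $\m^n\hat M\subseteq X\subseteq\hat M$. Since $M/\m^nM=\hat M/\m^n\hat M$, we can take $N=X\cap M$.

(2) Take maps $\hat N\to\hat M\to\hat N$ whose composite is the identity. As $\Hom$ commutes with completion, they agree modulo $\m$ with maps $N\to M\to N$. The composite of these is surjective by Nakayama's lemma, hence an automorphism.
\end{proof}

Dickson's lemma says that every infinite sequence $v_1,v_2,\dots$ in $\mathbb N^s$ has two terms with $i<j$ and $v_i\le v_j$ coordinatewise. It is a standard tool for studying direct-sum decompositions, where one counts the indecomposable summands of $\hat M$ by isomorphism class (see \cite[Chapter 2]{book}). Here there are infinitely many classes, so we count the summands according to what they become over $Q$.

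\begin{prop}\label{descent}
If $Q$ is a principal ideal ring and $\hat R$ has bounded CM type, then $R$ has bounded CM type.
\end{prop}

\begin{proof}
As $X$ ranges over the indecomposable MCM $\hat R$-modules, the length of the $Q$-module $Q\otimes X$ is bounded, being at most $\e(X)$. Over an Artinian principal ideal ring there are only finitely many modules of each length. So the modules $Q\otimes X$ fall into finitely many isomorphism classes, say $s$ of them. For each MCM $R$-module $M$, fix a decomposition of $\hat M$ into indecomposables, and let $v(M)\in\mathbb N^s$ record how many summands belong to each class.

Suppose $M_1,M_2,\dots$ are indecomposable MCM $R$-modules of strictly increasing multiplicity. Choose $i<j$ with $v(M_i)\le v(M_j)$. Then $\hat M_j$ has a direct summand $X$ with $Q\otimes X\cong Q\otimes\hat M_i$. By Lemma~\ref{extended}, $X\cong\hat N$ for a direct summand $N$ of $M_j$. But $0<\e(N)=\e(M_i)<\e(M_j)$, which contradicts the indecomposability of $M_j$.
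\end{proof}

We can now assemble the theorem.

\begin{thm}\label{summary}
Let $(R,\m,k)$ be any one-dimensional CM local ring.
\begin{enumerate}
\item $R$ has bounded but infinite CM type if and only if $\hat R$ is exceptional. When $R$ contains a field, this means that $\hat R$ is isomorphic to
\[
k[[X,Y]]/(Y^2),\quad T=k[[X,Y]]/(XY^2),\quad\text{or}\quad\End_T(\m_T).
\]
\item If the CM type of $R$ is unbounded, then every positive integer is the constant rank of an indecomposable MCM $R$-module.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{extended}(1) with $M=R^r$, every indecomposable MCM $\hat R$-module of constant rank $r$ is the completion of an MCM $R$-module of constant rank $r$, which must be indecomposable.

Suppose $\hat R$ is not exceptional. We claim that $R$ has either finite CM type or indecomposable MCM modules of every constant rank. If $\hat R$ is reduced, this is Theorem~\ref{reduced}. If it is not, the second alternative holds by Theorem~\ref{complete} and the previous paragraph.

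Suppose $\hat R$ is exceptional. Then $Q$ is a product of local rings of length at most two, hence a principal ideal ring. By Theorem~\ref{complete} and Proposition~\ref{descent}, $R$ has bounded CM type. To see that the type is infinite, take $0\ne z\in\hat R$ with $z^2=0$ and a nonzerodivisor $u\in\m$. The subrings $S_n=\hat R+\hat Rzu^{-n}$ of $Q$ are local, so they are indecomposable fractional ideals of $\hat R$. They form an increasing chain whose union contains $Qz$ and so is not finitely generated. Thus infinitely many of them are distinct. Isomorphic fractional ideals have the same endomorphism ring inside $Q$, so distinct $S_n$ are non-isomorphic. By the first paragraph they are all completions of indecomposable MCM $R$-modules.

These two cases prove (2) and the first assertion of (1). The equicharacteristic list comes from the last sentence of Theorem~\ref{complete} and Lemma~\ref{endo}.
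\end{proof}

\end{document}
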